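\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}

\title[Poincar\'e series for all components]{Poincar\'e series for all components of spaces of commuting elements in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
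Ramras and Stafa computed the Poincar\'e series of the identity component of $\Hom(\Z^n,G)$ for a compact connected Lie group $G$. We prove a closed formula for every component, for all $G$ and $n$, over every field in which the order of the Weyl group is invertible. For simply connected $G$ we also count the components of each type, and so obtain the Poincar\'e series of the whole space. As an application, we give a negative answer to a question of Amann and Kollross on isotropy actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a compact connected Lie group of rank $r$, with maximal torus $T$, Weyl group $W$ and characteristic degrees $d_1,\dots,d_r$. This article concerns the homology of the space $\Hom(\Z^n,G)\subseteq G^n$ of commuting $n$-tuples. Building on work of Baird \cite{Baird}, Ramras and Stafa \cite{RS} proved that the component of the trivial tuple has Poincar\'e series
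\begin{equation}\label{RS}
P(\Hom(\Z^n,G)_1;q)=\frac{\prod_{i=1}^r(1-q^{2d_i})}{|W|}\sum_{w\in W}\frac{\det(1+qw)^n}{\det(1-q^2w)}.
\end{equation}
Kishimoto and Takeda \cite{KT} made this formula combinatorial for the classical groups. Gritschacher and Hone \cite{GH} recently showed that for $n\geq2$ this component has $p$-torsion exactly when $p$ divides $|W|$.

These results concern one component. For simple $G$ and $n\ge3$ there are others, unless $G$ is $SU(N)$ or $Sp(N)$ \cite{KS}. They have been studied for $SO(3)$ \cite{TS}, orthogonal groups \cite{HR}, central products of special unitary groups \cite{ACG} and almost commuting unitary matrices \cite{AC}. For $n\le3$ they were classified by Borel--Friedman--Morgan \cite{BFM} and, for simply connected $G$, by Kac--Smilga \cite{KS}. We know of no earlier formula for their Betti numbers for general $G$.

\subsection{Main results}
Given a commuting tuple $x$, choose a maximal torus $S$ of its centralizer and put
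\[
L=Z_G(S),\qquad L'=[L,L],\qquad W_L=N_G(S)/L,\qquad s=\dim S .
\]
The conjugacy class of $L$ depends only on the component of $x$, and we call it the \emph{type} of that component. The group $W_L$ acts on the Lie algebra $\fs$ of $S$ as a reflection group. Both facts are proved in Section~\ref{sec:top}.

We attach integers $e_1,\dots,e_s$ to $L$, working one simple factor of $\fg$ at a time. They are the characteristic degrees of $W_L$, except in the six cases of Table~\ref{tab:e}. Each central circle of $G$ contributes $e_i=1$.

\begin{table}[ht]
\caption{The cases in which the $e_i$ are not the degrees of $W_L$}\label{tab:e}
\begin{tabular}{lllll}
$G$&$L'$&$W_L$&Degrees of $W_L$&$e_1,\dots,e_s$\\ \hline
$E_6$&$D_4$&$A_2$&$2,3$&$2,6$\\
$E_7$&$D_4$&$C_3$&$2,4,6$&$2,6,8$\\
$E_7$&$D_4A_1$&$B_2$&$2,4$&$2,8$\\
$E_8$&$D_4$&$F_4$&$2,6,8,12$&$2,8,12,18$\\
$E_8$&$D_6$&$B_2$&$2,4$&$2,8$\\
$E_8$&$E_6$&$G_2$&$2,6$&$2,12$
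\end{tabular}
\end{table}

\begin{thm}\label{thm:A}
Let $X$ be any component of $\Hom(\Z^n,G)$, and let $L$ be its type. The degrees of $W$ can be numbered so that $d_i=e_i$ for $i\le s$. Over any field in which $|W|$ is invertible, the Poincar\'e series of $X$ is then
\[
P_{L,n}(q)=\frac{\prod_{i\le s}(1-q^{2d_i})\prod_{i>s}(1+q^{2d_i-1})}{|W_L|}\sum_{w\in W_L}\frac{\det(1+qw)^n}{\det(1-q^2w)},
\]
where the determinants are taken on $\fs^*$.
\end{thm}

The case $L=T$ is \eqref{RS}. If $c_n(L)$ denotes the number of components of type $L$, then
\begin{equation}\label{total}
P(\Hom(\Z^n,G);q)=\sum_{L}c_n(L)\,P_{L,n}(q).
\end{equation}
Our second theorem evaluates $c_n(L)$ for simply connected groups, where it suffices to treat the simple factors. Write $\gb nk_p$ for the number of $k$-dimensional subspaces of $\F_p^n$, and $\gb nk=\gb nk_2$. Call a subset of $\F_2^n$ \emph{admissible} if every quadratic form sums to zero over it, and let $a_n(k)$ be the number of admissible sets of size $k$. A generating function for $a_n(k)$ is given in \eqref{an}.

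\begin{thm}\label{thm:B}
Let $G$ be simple and simply connected. Then $c_n(T)=1$. All other types that occur are listed in Table~\ref{tab:c} with their multiplicities, where
\begin{align*}
C_n={}&2\gb n3\gb n3_3+4\gb n3_5+56628\gb n5_3+\bigl(1+868\cdot2^{n-5}+138880\cdot8^{n-5}\bigr)\gb n5\\
&+\bigl(9765+3281040\cdot2^{n-6}\bigr)\gb n6+\bigl(23149560+2222357760\cdot2^{n-7}\bigr)\gb n7\\
&+20046574080\gb n8+7844824121344\gb n9 .
\end{align*}
\end{thm}

\begin{table}[ht]
\caption{Numbers of non-identity components}\label{tab:c}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
$G$&$L'$&$c_n(L)$\\ \hline
$Spin(N)$&$Spin(k)$, $7\le k<N$, $N-k$ even&$a_n(k)$\\
$Spin(N)$, $N\ge7$&$Spin(N)$&$a_n(N)+\gcd(N,2)(2^n-1)a_{n-1}(N)$\\
$G_2$&$G_2$&$\gb n3$\\
$F_4$&$B_3$&$\gb n3$\\
$F_4$&$F_4$&$2\gb n3_3+155\gb n5$\\
$E_6,E_7,E_8$&$D_4$&$\gb n3$\\
$E_6$&$E_6$&$2\cdot3^{n-3}\gb n3_3$\\
$E_7,E_8$&$E_6$&$2\gb n3_3$\\
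$E_7$&$D_6$&$868\cdot2^{n-5}\gb n5$\\
$E_7$&$E_7$&$2\cdot16^{n-3}\gb n3+1763776\cdot2^{n-1}\gb n7$\\
$E_8$&$D_6$&$868\gb n5$\\
$E_8$&$D_7$&$357120\gb n6$\\
$E_8$&$E_7$&$2\cdot8^{n-3}\gb n3+1763776\gb n7$\\
$E_8$&$E_8$&$C_n$
\end{tabular}
\end{table}

For $n\geq 2$, formula \eqref{total} fails in every characteristic we have excluded (Corollary~\ref{cor:tors}). Both theorems apply to complex reductive groups, by the deformation retraction of Pettet and Souto \cite{PS}. When $G$ is not simply connected, Proposition~\ref{prop:count} expresses $c_n(L)$ as a finite sum whose index set is independent of $n$, but we do not evaluate that sum.

Theorem~\ref{thm:A} begins from two known ideas: the reduction to tuples of rank zero in \cite{BFM}, and Baird's use of the Vietoris--Begle theorem. The main new step is that the invariants of $W$ always restrict to a complete intersection on $\fs$, although they need not generate the invariants of $W_L$. The abelian subgroups underlying the exceptional cases of Theorem~\ref{thm:B} were classified by Yu \cite{Yu1,Yu2}, who also describes the Weyl groups of the maximal ones; see also Draper--Elduque \cite{DE}. We count tuples directly, by the method of those papers and of \cite{BFM,KS}, which is to pass to the centralizer of one element.

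\subsection{Structure of the paper}
Section~\ref{sec:top} describes the components and gives a model for their cohomology. Theorem~\ref{thm:A} is proved in Section~\ref{sec:comp} and Theorem~\ref{thm:B} in Section~\ref{sec:whole}. Section~\ref{sec:ungraded} treats total ranks, torsion and the question of Amann and Kollross. Section~\ref{sec:ex} contains examples.

\section{Topology of the components}\label{sec:top}

We write $Z(x)$ for the centralizer of a tuple $x$. Following \cite{BFM}, we say that $x$ has \emph{rank zero} if $Z(x)$ is finite. Let $x$ be a commuting $n$-tuple in $G$, with $S$ and $L$ as above. Then $L$ is connected and contains the entries of $x$, the torus $S$ is its connected center, and the image of $x$ in $L/S$ has rank zero. Put
\[
xS^n=\{(x_1t_1,\dots,x_nt_n):t_i\in S\},\qquad X(x)=G\cdot(xS^n).
\]

\begin{prop}[cf.\ \cite{BFM}]\label{prop:comp}
The component of $x$ in $\Hom(\Z^n,G)$ is $X(x)$, and $S$ is a maximal torus of $Z(y)$ for every $y\in xS^n$.
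\end{prop}

\begin{proof}
We have $Z(y)\cap L=Z(x)\cap L$, and this group has identity component $S$. This proves the second claim, and it follows that the compact connected sets $X(x)$ partition $\Hom(\Z^n,G)$. It remains to see that there are finitely many of them.

There are finitely many $L$ up to conjugacy. For fixed $L$, the set $X(x)$ depends only on the conjugacy class of the image of $x$ in $L/S$. The complexification of $\fl/\fs$ is a sum of nontrivial characters of $\Z^n$, so $H^1(\Z^n;\fl/\fs)=0$. By Weil's rigidity theorem \cite{Weil}, this class is open in $\Hom(\Z^n,L/S)$. It is also closed and connected, so it is one of the finitely many components of that real algebraic set.
\end{proof}

The nonzero weights of $S$ on $\fg_{\mathbb C}$ are the \emph{restricted roots}. Let $N\le N_G(S)$ be the stabilizer of $xS^n$. The next statement has a close analogue for fine gradings \cite{El}.

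\begin{prop}\label{prop:refl}
The group $W_L$ contains the reflection in every restricted root and is generated by these reflections. The map $N\to W_L$ is surjective.
\end{prop}

\begin{proof}
The $x_i$ have a common eigenvector in the weight space of a restricted root $\beta$. Since $\beta\colon S\to U(1)$ is onto, some $y\in xS^n$ fixes this vector. Hence $\beta$ is a root of $Z(y)^0$ with respect to its maximal torus $S$. The reflection in $\beta$ is therefore induced by an element of $N_G(S)$ fixing $y$, and such an element lies in $N$.

These reflections generate a subgroup of $W_L$ that is transitive on the chambers cut out by the restricted roots. If $g\in N_G(S)$ preserves a chamber, then by averaging it fixes a point $\xi$ of that chamber. The centralizer of $\xi$ is connected with Lie algebra $\fl$, so $g\in L$. Thus the reflections generate $W_L$.
\end{proof}

From now on $\kk$ is a field in which $|W|$ is invertible, and cohomology has coefficients in $\kk$. We may assume that $\kk$ is algebraically closed.

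\begin{prop}\label{prop:model}
The group $\Gamma=N/S$ is finite, its order is invertible in $\kk$, and
\[
H^*(X(x))\cong[H^*(G/S)\otimes H^*(S^n)]^\Gamma,
\]
where $\Gamma$ acts on $H^*(S^n)$ through $W_L$.
\end{prop}

\begin{proof}
The group $W_L$ is a subquotient of $W$, and the kernel of $\Gamma\to W_L$ is the finite centralizer of the image $\bar x$ of $x$ in $L/S$. Suppose this kernel contains an element $g$ of prime order $p\nmid|W|$. Then $p$ divides neither the index of connection of $L/S$ nor a coefficient of any of its highest roots. So $g$ has a unique lift $\tilde g$ of order $p$ to the universal cover, and $Z(g)$ is the image of the connected group $Z(\tilde g)$. The center of $Z(g)$ centralizes $\bar x$ and is therefore finite. Hence $\tilde g$ is conjugate to a vertex of the alcove. Such a vertex has order prime to $p$, a contradiction.

Now follow Baird \cite{Baird} and consider the surjection $G\times_N(xS^n)\to X(x)$. Suppose $gy'g^{-1}=y$ with $y,y'\in xS^n$. Then $S$ and $gSg^{-1}$ are maximal tori of $Z(y)$, so $g\in Z(y)^0N$. The fiber over $y$ is thus $Z(y)^0/N_{Z(y)^0}(S)$. It is $\kk$-acyclic, because the Weyl group of $Z(y)^0$ lies in $W_L$. By the Vietoris--Begle theorem and transfer,
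\[
H^*(X(x))\cong H^*(G/S\times xS^n)^\Gamma .
\]
Finally, $\Gamma$ acts on $xS^n\cong S^n$ by affine maps, and translations act trivially on cohomology.
\end{proof}

We also need a standard fact about almost commuting matrices. An \emph{$\omega$-tuple} is a tuple $(x_1,\dots,x_l)$ whose commutators are central and are given by the alternating form $\omega$ on $\Z^l$.

\begin{lem}\label{lem:SvN}
Let $\omega$ take values in $\mu_k$. Then $SU(k)$ contains an $\omega$-tuple of rank zero if and only if $|\Z^l/\rad\omega|=k^2$. Such a tuple generates $\Z^l/\rad\omega$ in $PU(k)$. The group $\Hom(\Z^l,\mu_k)$ acts transitively on the conjugacy classes of these tuples by multiplication, with stabilizer $\{\omega(\gamma,\cdot):\gamma\in\Z^l\}$.
\end{lem}

\begin{proof}
Rank zero means irreducible. By the Stone--von Neumann theorem, an irreducible $\omega$-tuple of unitary matrices has dimension $|\Z^l/\rad\omega|^{1/2}$ and is determined by the scalars by which $\rad\omega$ acts. So any two differ by a character of $\Z^l$, which is unique modulo the characters trivial on $\rad\omega$. Now impose determinant one.
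\end{proof}

\section{Poincar\'e series of a component}\label{sec:comp}

\subsection{Restricting invariants of reflection groups}
Choose $T\supseteq S$. Write $\kk[\ft]=H^*(BT)$ and $\kk[\fs]=H^*(BS)$, graded in this subsection by polynomial degree. Let $I\subset\kk[\fs]$ be the ideal generated by the restrictions of the $W$-invariants of positive degree. It has finite codimension.

\begin{prop}\label{prop:CI}
The ideal $I$ is generated by $s$ elements, of degrees $e_1,\dots,e_s$.
\end{prop}

\begin{proof}
Since $|W|$ is invertible, all the data split over the center and the simple factors of $\fg$. Projecting $x$ to the adjoint factors, we may assume that $G$ is simple. We may also assume $L\neq T$. Put $R=\kk[\fs]^{W_L}$.

\emph{Classical groups.} In type $A$ we work with $\mathfrak u(r+1)$. Up to signs, the coordinates of a point of $\fs$ are $\xi_1,\dots,\xi_s$, repeated $m_1,\dots,m_s$ times, together with some zeros. Each $\xi_i-\xi_j$ is a restricted root. By Proposition~\ref{prop:refl} its reflection is induced by a signed permutation, so all the $m_i$ equal a single $m$.

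The group $W_L$ is the symmetric group in type $A$, and the full group of signed permutations otherwise. Power sums restrict to $m$ times power sums, so their restrictions generate $R$. Hence $I$ is generated by the basic invariants of $W_L$.

\emph{Exceptional groups: the possible types.} The quadratic invariant $f_1$ is nondegenerate on $\fs$, since $\fs$ is the fixed space of a subgroup of $W$. This settles $s\le1$, so let $s\ge2$.

Choose simple roots so that those of $L$ form a subset $J$. For a simple root $\alpha\notin J$, the reflection in $\alpha|_{\fs}$ is induced by an element of the Weyl group of $J\cup\{\alpha\}$. This element negates the fundamental coweight of $\alpha$ in that subsystem. So $\alpha$ is fixed by the opposition involution of $J\cup\{\alpha\}$, which is the condition familiar from Tits indices \cite{Tits}. In particular, if the component of $\alpha$ in $J\cup\{\alpha\}$ has type $A$, then $\alpha$ is its middle node. Inspection of the diagrams leaves the following $J$, in Bourbaki's numbering:
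\begin{align*}
F_4&:\ A_2\ (\text{twice}),\ B_2;\qquad E_6:\ A_2^2,\ D_4;\qquad E_8:\ D_4,\ D_4A_2,\ D_6,\ E_6;\\
E_7&:\ A_1^3=\{2,5,7\},\ A_2A_1^3,\ A_5=\{2,4,5,6,7\},\ D_4,\ D_4A_1 .
\end{align*}
Lift $x$ to the simply connected group. There $L'$ is simply connected, and each of its simple factors contains an $\omega$-tuple of rank zero. Here $\omega$ is trivial for $F_4$ and $E_8$, and has order at most two for $E_7$. Lemma~\ref{lem:SvN} excludes factors $A_2$ and $A_5$ in these three groups. It remains to exclude $B_2\subset F_4$, which follows because commuting tuples in $Sp(2)$ lie in a torus.

Eight cases are left. We use the $W$-invariants $P_d=\sum_\alpha\alpha^d$, summed over all roots of $G$, and write $p_d=\sum_i\xi_i^d$.

\emph{The case $s=2$.} Here $W_L$ is dihedral of order $2m$, and $R/(f_1)$ is a polynomial ring on one generator of degree $m$. So $I$ is generated by $f_1$ and one more element. Its degree is the least $d_i$ whose basic invariant is nonzero at an isotropic vector $v\ne0$, and this degree is divisible by $m$.

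In the table below, $d$ is the least degree of $W$ divisible by $m$. Multiplicities of restricted roots are listed by increasing length. We scale $v$ so that the shortest roots take values in $\mu_6$ for $A_2$ and $G_2$, and we take $v=(1,i)$ for $BC_2$.
\[
\begin{array}{l|ccccc}
(G,L')&(E_6,A_2^2)&(E_6,D_4)&(E_7,D_4A_1)&(E_8,D_6)&(E_8,E_6)\\ \hline
\text{roots}&G_2&A_2&BC_2&BC_2&G_2\\
\text{multiplicities}&9,1&8&16,8,1&32,12,1&27,1\\
d&6&6&8&8&12\\
P_d(v)&-108&48&1600&1920&4536
\end{array}
\]
Each value is nonzero in $\kk$, so the second degree is $d$.

\emph{The case $(E_7,D_4)$.} The restricted roots are $\pm\xi_i\pm\xi_j$ with multiplicity $8$ and $\pm2\xi_i$ with multiplicity $1$, and $R=\kk[p_2,p_4,p_6]$. One finds $P_6\equiv-288p_6\pmod{p_2}$ and $P_8(1,i,0)=1600$. Since $4$ is not a degree of $E_7$, we get $I=(p_2,p_6,p_4^2)$.

\emph{The cases $(E_7,A_1^3)$ and $(E_8,D_4)$.} The restricted roots form $F_4$. The long roots $\pm\xi_i\pm\xi_j$ have multiplicity $1$, and the short roots have multiplicity $\mu=4$ and $\mu=8$ respectively. Let $\lambda_d$ be the $d$-th power sum of the long roots, and put
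\[
\sigma(\xi)=(\xi_1+\xi_2,\ \xi_1-\xi_2,\ \xi_3+\xi_4,\ \xi_3-\xi_4)/\sqrt2 .
\]
On $\fs$ we have $P_d=\lambda_d+2^{-d/2}\mu\,\lambda_d\circ\sigma$.

Modulo $p_2$ we have $\lambda_6\equiv-48p_6$ and $\lambda_8\equiv140p_4^2-240p_8$. Up to signed permutations, the common zeros of $p_2$ and $p_6$ are the points $(a,ia,b,ib)$. At such a point, with $A=a^4$ and $B=b^4$,
\[
\lambda_8=80(A^2+14AB+B^2),\qquad\lambda_{12}=-240(A+B)(A^2-34AB+B^2).
\]
These vanish together only at $0$, so $R=\kk[p_2,\lambda_6,\lambda_8,\lambda_{12}]$. Since $\sigma$ negates $A$ and $B$,
\[
P_8\equiv(1+\mu/16)\lambda_8,\qquad P_{12}\equiv(1-\mu/64)\lambda_{12}\pmod{p_2,\lambda_6}.
\]
Let $v_0=(1,\zeta,\zeta^2,0)$, with $\zeta$ a primitive cube root of unity. At $v_0$, eighteen long roots take values in $\mu_6$ and six in $\sqrt{-3}\,\mu_6$. Eighteen short roots take values in $\mu_6$ and six vanish. Hence $P_6\equiv(1-\mu/8)\lambda_6\pmod{p_2}$. For $\mu=4$ it follows that $f_1,P_6,P_8,P_{12}$ generate $R$, and we are done.

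Let $\mu=8$. Then $f_1,P_8,P_{12}$ can be taken as the first three basic invariants of $W$, and $R/(f_1,P_8,P_{12})=\kk[\lambda_6]$. Let $v\neq0$ be a common zero of these three on $\fs$. We must show that some $W$-invariant of degree $18$ is nonzero at $v$.

Suppose not. The gradients of $f_1,P_8,P_{12}$ at $v$ are fixed by the Weyl group of $L$, so they lie in $\fs$. Their inner products are values of $W$-invariants of degrees $2,8,12,14,18,22$, all of which vanish at $v$. The three gradients thus span a totally isotropic subspace of a nondegenerate four-dimensional space, and are linearly dependent. The Jacobian of the basic invariants of $W_L$ therefore vanishes at $v$, so $v$ lies on a reflecting hyperplane.

After applying an element of $W_L$, either $v$ or $\sigma v$ satisfies $\xi_4=p_2=\lambda_8=0$. When $\xi_4=p_2=0$ we have $\lambda_8=20p_4^2$, so this point is a multiple of $v_0$ up to a signed permutation. But $P_{12}(v_0)=4536$ and $P_{12}(\sigma v_0)=1701$ are nonzero in $\kk$, a contradiction. So $I$ has generators of degrees $2,8,12,18$.
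\end{proof}

\subsection{Poincar\'e series}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:CI} and the graded Nakayama lemma, we can number the basic invariants $f_1,\dots,f_r$ of $W$ so that the first $s$ have degrees $e_1,\dots,e_s$ and generate $I$. Since $I$ has finite codimension, their restrictions form a regular sequence. For $j>s$ write $f_j|_{\fs}=\sum_{i\le s}b_{ij}f_i|_{\fs}$. By averaging, we may take the $b_{ij}$ to be $W_L$-invariant.

The group $\Gamma$ acts on the fibration $G/S\to EG/S\to BG$ over the identity of $BG$. The $E_2$-term of its Eilenberg--Moore spectral sequence is the homology of the Koszul complex
\[
\kk[\fs]\otimes\Lambda(u_1,\dots,u_r),\qquad du_i=f_i|_{\fs},
\]
and $\Gamma$ fixes each $u_i$. For $j>s$ replace $u_j$ by the invariant cycle $u_j'=u_j-\sum_i b_{ij}u_i$, of total degree $2d_j-1$. This gives
\[
E_2=\kk[\fs]/I\otimes\Lambda(u'_{s+1},\dots,u'_r).
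\]
This algebra is generated in columns $0$ and $-1$, so the spectral sequence collapses. Since $|\Gamma|$ is invertible,
\begin{equation}\label{GS}
H^*(G/S)\cong\kk[\fs]/I\otimes\Lambda(u'_{s+1},\dots,u'_r)
\end{equation}
as graded $\Gamma$-modules. Propositions~\ref{prop:refl} and~\ref{prop:model} now give
\[
H^*(X)\cong\Lambda(u'_{s+1},\dots,u'_r)\otimes\bigl[\kk[\fs]/I\otimes H^*(S^n)\bigr]^{W_L}.
\]
By Molien's formula, $[H^*(BS)\otimes H^*(S^n)]^{W_L}$ has Poincar\'e series
\[
\frac1{|W_L|}\sum_{w\in W_L}\frac{\det(1+qw)^n}{\det(1-q^2w)} .
\]
This holds over $\kk$ because the representation is integral and $|W_L|$ is invertible. Dividing by the invariant regular sequence multiplies the series by $\prod_{i\le s}(1-q^{2d_i})$.
\end{proof}

\section{Poincar\'e series of $\Hom(\Z^n,G)$}\label{sec:whole}

\begin{prop}\label{prop:count}
For any $G$, the number $c_n(L)$ is the number of conjugacy classes of rank zero commuting $n$-tuples in $L'$, modulo multiplication by $(L'\cap S)^n$. Equivalently,
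\[
c_n(L)=\sum_A\frac{|\operatorname{Epi}(\Z^n,A)|}{|N_{L/S}(A)/Z_{L/S}(A)|},
\]
where $A$ runs over the finitely many conjugacy classes of subgroups of $L/S$ having finite centralizer and abelian preimage in $L$.
\end{prop}

\begin{proof}
Suppose that $x$ and $x'$ lie in one component and have the same torus $S$. By conjugacy of maximal tori in $Z(x')$, we have $x'\in N_G(S)\cdot(xS^n)$. This set equals $L\cdot(xS^n)$ by Proposition~\ref{prop:refl}. Since $L=L'S$, both descriptions follow. Finite abelian subgroups of $L/S$ need boundedly many generators, so the proof of Proposition~\ref{prop:comp} shows that there are finitely many classes $A$.
\end{proof}

For the rest of this section $G$ is simple and simply connected. Then $L'$ is simply connected. It has no factor $SU(k)$ or $Sp(k)$, since commuting tuples in those groups lie in tori. Thus either $L=T$, or $L'$ is an exceptional group or $Spin(k)$ with $k\ge7$.

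\subsection{Spin groups}\label{sec:spin}
A rank zero commuting tuple in $SO(k)$ is a sum of $k$ distinct real characters. It is determined up to conjugacy by a set $\Sigma\subset\Hom(\Z^n,\pm1)=\F_2^n$ of size $k$. An element $\gamma\in\Z^n$ acts by $-1$ on a subset $J(\gamma)\subset\Sigma$ of even size, and lifts of $\gamma,\gamma'$ to $Spin(k)$ have commutator $(-1)^{|J(\gamma)\cap J(\gamma')|}$. So $\Sigma$ comes from a commuting tuple in $Spin(k)$ exactly when it is admissible.

Orthogonality of characters gives
\begin{equation}\label{an}
\sum_ka_n(k)t^k=2^{-n(n+1)/2}\sum_Q(1+t)^{2^n-|Q|}(1-t)^{|Q|},
\end{equation}
where $Q$ runs over the quadratic forms on $\F_2^n$ and $|Q|=|Q^{-1}(1)|$. Exactly $\gb n{2h}|GL_{2h}(\F_2)|/|O^\pm_{2h}(\F_2)|$ forms have $|Q|=2^{n-1}\mp2^{n-h-1}$, with only the upper sign for $h=0$. All others have $|Q|=2^{n-1}$.

The diagonal matrices in $SO(k)$ act on the $2^n$ lifts by sums of an even number of elements of $\Sigma$. There are thus $2^{n-\dim\Sigma}$ classes of lifts, where $\dim\Sigma$ is the dimension of the affine span. They are distinguished by their restrictions to the subgroup of $\Z^n$ that acts on $\R^k$ by scalars.

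Let $G=Spin(N)$. If $k<N$, then $L'\cap S=\{\pm1\}$ and $c_n(L)=a_n(k)$. If $k=N$, we are counting pairs consisting of an admissible $\Sigma$ and a linear form constant on it. The zero form contributes $a_n(N)$. Each nonzero form contributes $a_{n-1}(N)$ for the value $0$, and for the value $1$ it contributes $a_{n-1}(N)$ if $N$ is even and nothing otherwise. This proves the first two rows of Table~\ref{tab:c}.

Admissible sets of even size are the words of the Reed--Muller code $RM(n-3,n)$. Those of odd size are obtained from them by adding or deleting $0$. By Kasami and Tokura \cite{KaT}, a nonzero word of weight less than $16$ is an affine $3$-space, or the symmetric difference of two affine $3$-spaces meeting in a line or in a point. This gives the following table, in which $868=31\cdot28$ and $357120=2^8\gb63$.
\[
\begin{array}{l|ccc}
|\Sigma|&8&12&14\\ \hline
\dim\Sigma&3&5&6\\
\text{translations preserving }\Sigma&8&2&1\\
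\text{number up to translation}&\gb n3&868\gb n5&357120\gb n6
\end{array}
\]
Also $a_n(10)=0$ and $a_n(7)=\gb n3$.

Let $G$ be exceptional and $L\ne G$. The group $Z(L')/(L'\cap S)\cong\pi_0Z(L)$ is a quotient of $Z(G)$. For $E_7$ it is nontrivial exactly when $J\supseteq\{2,5,7\}$. So $L'\cap S=Z(L')$ in all our cases except $(E_7,D_6)$. For even $k$, the group $Z(Spin(k))^n$ permutes the lifts transitively and translates $\Sigma$, so $c_n(L)$ is the last row of the table above. For $(F_4,B_3)$ we get $a_n(7)$.

For $(E_7,D_6)$, the group $L'\cap S$ has order two and its generator acts on $\R^{12}$ by $-1$, as one sees from the decomposition $56=(12,2)+(32,1)$. The translation preserving $\Sigma$ is a difference of two elements of $\Sigma$. It is therefore trivial on the subgroup acting by scalars, and fixes each class of lifts. So $c_n(L)=868\cdot2^{n-5}\gb n5$.

\subsection{Exceptional groups}
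Let $G$ be exceptional, with center $Z$. A rank zero commuting tuple generates a finite subgroup $A$ of $G/Z$. Let $m$ be the minimal number of generators of $A$. Let $\rho(A)$ be the number of conjugacy classes of rank zero commuting $m$-tuples in $G$ whose group is isomorphic to $A$, and let $\bar\rho(A)$ be their number modulo $Z^m$. We abbreviate $(\Z/4)^3\times(\Z/2)^2$ to $4^32^2$, and so on.

\begin{prop}\label{prop:rho}
The nonzero values of $\rho$ are as follows.
\[
\begin{array}{llr|llr}
G&A&\rho(A)&G&A&\rho(A)\\ \hline
G_2&2^3&1&E_8&4^32^2&138880\\
F_4&3^3&2&E_8&4^12^4&868\\
F_4&2^5&155&E_8&4^12^5&3281040\\
E_6&3^3&2&E_8&4^12^6&2222357760\\
E_7&4^3&2&E_8&2^5&1\\
E_7&2^7&64\cdot1763776&E_8&2^6&9765\\
E_8&5^3&4&E_8&2^7&23149560\\
E_8&6^3&2&E_8&2^8&20046574080\\
E_8&3^5&56628&E_8&2^9&7844824121344
\end{array}
\]
We have $\bar\rho=\rho$, except that $\bar\rho(2^7)=1763776$ for $E_7$.
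\end{prop}

\begin{proof}
We use three observations.

(a) The centralizer of any element of $\langle x_1,\dots,x_m\rangle$ is connected and has finite center. So the element is conjugate to a vertex $v$ of the alcove, which we name by the root system of its centralizer $G_v$. The group $Z(G_v)/Z$ is generated by $v$, and its order is the corresponding coefficient of the highest root. The group $C=\pi_1(G_v)$ is cyclic, of order the corresponding coroot integer \cite{KS}. Classes of tuples with $x_1$ conjugate to $v$ correspond to classes of rank zero commuting $l$-tuples in $G_v$, where $l=m-1$. These lift to $\omega$-tuples with $\omega$ valued in $C$.

(b) The traces on $\fg$ of the elements of $A$ sum to zero.

(c) Let $A$ be a $p$-group. If a fixed proportion of the elements of $A\setminus pA$ have given types, then the same proportion of the $\rho(A)$ classes have $x_1$ of those types. This follows by averaging over the action of $GL_m(\Z)$.

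Lemma~\ref{lem:SvN} also has the following consequence.

$(*)$ Suppose $G_v=(H\times SU(k))/\mu_k$ with $\mu_k$ embedded diagonally, and fix $\omega$ with $|\Z^l/\rad\omega|=k^2$. Then the classes in $G_v$ with form $\omega$ correspond bijectively to the classes of rank zero $\omega$-tuples in $H$, and $A/\langle x_1\rangle$ is the group generated in $H/Z(H)$. Indeed, $\Hom(\Z^l,\mu_k)$ is transitive on the classes in $SU(k)$, and multiplication by $\omega(\gamma,\cdot)$ is a conjugation in $H$.

\smallskip
\emph{Step 1: triples.} Lemma~\ref{lem:SvN} excludes the vertices $A_2\subset G_2$, $A_3A_1\subset F_4$, $A_5A_1\subset E_6$ and $A_5A_2\subset E_7$, for which $|C|=1,2,2,3$. Now consider
\[
A_1^2\subset G_2,\quad A_2^2\subset F_4,\quad A_2^3\subset E_6,\quad A_3^2A_1\subset E_7,\quad A_4^2\subset E_8,\quad A_5A_2A_1\subset E_8 .
\]
Here $|C|=k=2,3,3,4,5,6$, and $C$ maps onto the center of each factor. Each is the only vertex whose order in $G/Z$ is divisible by $k$, and that order is $k$.

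If $A$ contains such a vertex $v$, the lemma gives $A/\langle v\rangle\cong(\Z/k)^2$, so $A\cong(\Z/k)^3$. Every entry of a generating triple then has this type. There are $\varphi(k)$ choices for the commutator of the lifts of $x_2,x_3$, and each gives one class. So $\rho=\varphi(k)$, as in \cite{BFM,KS}. Multiplying $x_2$ or $x_3$ by $Z$ does not change the class, and by symmetry neither does multiplying $x_1$.

This finishes $G_2$ and $E_6$. In the remaining cases $A$ has exponent $2$, or $G=E_8$ and $A$ has exponent $3$ or $4$.

\smallskip
\emph{Step 2: $F_4$.} The involutions $B_4$ and $C_3A_1$ have traces $20$ and $-4$. By (b), $A$ has $(2^m-14)/6\ne0$ elements of type $B_4$, with centralizer $Spin(9)$. An admissible $9$-set consists of $0$ and an affine $3$-space missing $0$, so it spans dimension $4$. Hence $m=5$, and (c) gives $\rho=\frac{31}3\cdot15=155$.

\smallskip
\emph{Step 3: $E_7$.} The types $D_6A_1$ and $A_7$ have traces $5$ and $-7$, so $A$ contains the vertex with $G_v=SU(8)/\mu_2$. The lemma gives $m=7$, and by (b) there are $64$ elements of type $A_7$. There are $13888$ nondegenerate alternating forms on $\F_2^6$, each giving $4^6$ classes. Hence $\rho=\frac{127}{64}\cdot13888\cdot4^6=64\cdot1763776$.

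We claim that each class has stabilizer of order two in $Z^7=\Hom(A,Z)$. Elements of type $D_6A_1$ have trace $\pm8$ in the $56$-dimensional representation. A stabilizing character is therefore trivial on these $63$ elements, and the order is at most two. Conversely, take $x_1=v$. The other entries are, up to conjugacy, real matrices times powers of $v$. An element of $G$ inverting $v$ can be chosen to act on $G_v$ by complex conjugation. Since $v^2$ generates $Z$, it multiplies the tuple by a nontrivial character. So $\bar\rho=\rho/64$.

\smallskip
\emph{Step 4: $E_8$, exponent $3$.} The types $E_6A_2$ and $A_8$ have traces $5$ and $-4$, so $A$ contains the vertex with $G_v=SU(9)/\mu_3$. Thus $m=5$, and by (b) there are $162$ elements of type $A_8$. There are $468$ nondegenerate alternating forms on $\F_3^4$, each giving $3^4$ classes. Hence $\rho=\frac{242}{162}\cdot468\cdot81=56628$.

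\smallskip
\emph{Step 5: $E_8$, exponent $4$.} We count tuples with $x_1$ of order $4$. Then $\langle x_1\rangle$ is a direct factor of $A$. There are three cases.

(i) $G_v=(SU(8)\times SU(2))/\langle(i,-1)\rangle$. The lemma forces $\Z^l/\rad\omega\cong4^22^2$. So $A\cong4^32^2$ and $l=4$. There are $35\cdot32=1120$ such forms, namely the $\Z/4$-valued forms of Pfaffian $2$. For each, $\Hom(\Z^4,Z(G_v))$ acts transitively on the classes. Its stabilizer consists of the four characters $\omega(\gamma,\cdot)^2$, so there are $4^4/4=64$ classes.

(ii) $G_v=(Spin(10)\times SU(4))/\mu_4$ and $\Z^l/\rad\omega\cong4^2$. We apply $(*)$. Choose a basis $y_1,y_2,t_1,\dots,t_{l-2}$ with the $t_j$ in the radical. On $\R^{10}$ the elements $y_1,y_2$ anticommute. Rank zero means that $\R^{10}$ is a sum of five distinct absolutely irreducible planes. Such a plane is determined by two characters: its determinant, which is one of the three nontrivial sign characters $\delta_1,\delta_2,\delta_3$ of $\langle y_1,y_2\rangle$, and the sign character $\chi$ by which the $t_j$ act.

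The total determinant is trivial, so the $\delta_a$ occur with multiplicities $3,1,1$ in some order. The commutator of lifts of $t_j$ and $y_i$ is the product of the determinants of $y_i$ on the planes where $t_j=-1$. These commutators are all trivial exactly when the sum of the $\chi$'s belonging to $\delta_a$ is independent of $a$. So the three distinct $\chi$'s of the repeated type determine the other two. It follows that $A\cong4^32^2$ and $l=4$, and that there are $3\binom43=12$ representations.

Each gives two $SO(10)$-classes, and exactly one of them has the prescribed commutator for $y_1,y_2$. The centralizer $\{\pm1\}^5$ acts on the $2^4$ lifts through $\langle\delta_1,\delta_2\rangle$, leaving four classes. So each of the $2\cdot16\cdot35=1120$ forms gives $48$ classes.

(iii) $G_v$ is as in (ii) and $\Z^l/\rad\omega\cong2^4$. The tuple now commutes in $SO(10)$, so $A\cong4^12^l$. By $(*)$ and Section~\ref{sec:spin}, we must count the affinely spanning $10$-sets $\Sigma\subset\F_2^l$ with zero sum whose commutator form has rank $4$.

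Number the ten points. Their even subsets modulo complementation form an $8$-dimensional symplectic space. The $J(\gamma)$ form a subspace $U$ of dimension $l$ and rank $4$. The points are distinct exactly when $U^\perp$ contains no $2$-set, that is, when all its nonzero vectors are represented by $4$-sets. As $U^\perp$ has dimension $8-l$ and radical of dimension $l-4$, we have $4\le l\le6$. Each $U$ accounts for $|AGL_l(\F_2)|$ numbered sets $\Sigma$.
\begin{itemize}
\item If $l=4$, then $\Sigma$ is the complement of one of the $448$ six-element sets with zero sum. These all have rank $4$, by the lemma for $Spin(6)=SU(4)$.
\item If $l=6$, then $U^\perp$ consists of $0$ and the pairwise unions of three disjoint pairs. There are $3150$ choices, giving $3150\,|AGL_6(\F_2)|/10!=1119928320$ sets.
\item If $l=5$, then the radical of $U^\perp$ is a $4$-set $u$. Each of the three planes through $u$ is given by a splitting of $u$ into pairs and a pair outside $u$. The splittings must be distinct and the outside pairs disjoint. There are $210\cdot15\cdot6=18900$ choices, giving $1666560$ sets.
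\end{itemize}

Now apply (c). Cases (i) and (ii) give $\rho(4^32^2)=\frac{248}{224}\cdot1120\,(64+48)=138880$. Multiplying the counts in (iii) by $(2^{l+1}-1)/2^l$ gives $\rho(4^12^l)$.

\smallskip
\emph{Step 6: $E_8$, exponent $2$.} The types $E_7A_1$ and $D_8$ have traces $24$ and $-8$. By (b), $A$ has $2^{m-2}-8$ elements of type $E_7A_1$, so $m\ge5$.

Suppose $m=5$. Then $G_{x_1}$ is the half-spin group, and each $y\in A\setminus\langle x_1\rangle$ has trace $-8$ on $\mathfrak{so}(16)$. A lift $\tilde y\in SO(16)$ satisfies $\tilde y^2=\pm1$ and $(\tr\tilde y)^2-\tr\tilde y^2=-16$. So $\tilde y^2=1$ and $\tr\tilde y=0$. The lifts therefore commute and $\Sigma=\F_2^4$. This set is admissible and has one class of lifts, so $\rho(2^5)=1$.

Suppose $m\ge6$, and take $G_{x_1}=(E_7\times SU(2))/\mu_2$. There are $\gb{m-1}2$ forms $\omega$. By $(*)$ we must count rank zero tuples $(y_1,y_2,t_1,\dots,t_h)$ in $E_7$, where $h=m-3$. Here $y_1^2=y_2^2=[y_1,y_2]=z$ is the central involution, and the $t_j$ are commuting elements of square $1$ in $Z(y_1,y_2)$.

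There are two classes of $y_1$, with centralizers $H=(E_6\times U(1))/\mu_3$ and $H=SU(8)/\mu_2$. The elements inverting $y_1$ form one coset of $H$. They act on $H$ by outer automorphisms that invert $Z(H)$. If such an element $y_2$ acts by an involution $\theta$, then $y_2^2\in\{1,z\}$. In fact $y_2^2=z$, since no $g\in E_7$ with $g^2=1$ is conjugate to $gz$. For given $\theta$, the classes of $y_2$ correspond to $Z(H)$ modulo the central elements of the form $\theta(g)g^{-1}$.

For the first $H$ this quotient is trivial, and $H^\theta$ is $\langle z\rangle\times F_4$ or $\langle z\rangle\times PSp(4)$. For the second $H$, the orthogonal involution gives one class (use $g=e^{\pi i/8}\operatorname{diag}(-1,1,\dots,1)$), with $H^\theta=\langle z\rangle\times PSO(8)$. The symplectic involution gives two classes, with $H^\theta=\langle z\rangle\times PSp(4)$.

Let $\epsilon_h(K)$ be the number of classes of rank zero embeddings $\F_2^h\to K$. By (c),
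\begin{equation}\label{elem}
\rho(2^m)=\frac{2^m-1}{2^{m-2}-8}\,\gb{m-1}2\,2^h\bigl(\epsilon_h(PSO(8))+3\epsilon_h(PSp(4))+\epsilon_h(F_4)\bigr).
\end{equation}
Step 2 gives $\epsilon_h(F_4)$. For the other two groups, the squares of lifts define a quadratic form on $\F_2^h$. Rank zero requires that this form descend to a nondegenerate form on a quotient $\F_2^h/E$ of dimension $2j$, of plus type for $PSO(8)$ and minus type for $PSp(4)$. The eight-dimensional representation must then be a sum of distinct irreducibles of dimension $2^j$. It is given by an affinely spanning set $\Sigma\subset E^*$ of size $2^{3-j}$, up to translation.

For $j=0,1,2,3$ there are $1,3,280,499968$ forms of plus type and $0,1,168,388864$ of minus type. For $j=2,3$ the set $\Sigma$ is unique. For $j=1$ there is one choice if $\dim E=2$, and there are seven if $\dim E=3$. In the orthogonal case with $j\ge1$, the centralizer in $PO(8)$ lies in $PSO(8)$, so each class splits in two.

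For $j=0$ the class does not split, and the eight points must sum to zero. Their affine relations form an even code containing the all-ones word and no word of weight two. Up to permutation there is one such code for each $h=3,4,5,6$. The automorphism groups have orders $1344,384,1152,8!$, and $\Sigma$ is preserved by $8,2,1,1$ translations. This gives $1,105,8680,499968$ sets up to translation. Altogether:
\[
\begin{array}{c|lll}
h&\epsilon_h(PSO(8))&\epsilon_h(PSp(4))&\epsilon_h(F_4)\\ \hline
3&1&0&0\\
4&105+2\cdot35\cdot3&35&0\\
5&8680+2\cdot155\cdot3\cdot7+2\cdot31\cdot280&155\cdot7+31\cdot168&155\\
6&499968+2\cdot499968&388864&0
\end{array}
\]
All other values vanish. Substituting in \eqref{elem} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Only the rows with $L'$ exceptional remain. The group $GL_n(\Z)$ is transitive on the subgroups of $\Z^n$ with quotient isomorphic to $A$. After a change of basis, the last $n-m$ entries of a tuple with group $A$ are therefore arbitrary central elements.

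Let $\nu_n(A)$ be the number of these subgroups, divided by their number for $n=m$. There are then $|Z(L')|^{n-m}\nu_n(A)\rho(A)$ classes of $n$-tuples in $L'$ with group $A$, and $\nu_n(A)\bar\rho(A)$ classes modulo $Z(L')^n$. By Proposition~\ref{prop:count}, we sum the first expression over $A$ when $L=G$, and the second otherwise. The table follows from Proposition~\ref{prop:rho} and the values
\[
\nu_n(p^m)=\gb nm_p,\qquad\nu_n(4^a2^{m-a})=2^{a(n-m)}\gb nm,\qquad\nu_n(6^3)=\gb n3\gb n3_3.\qedhere
\]
\end{proof}

\section{Ungraded cohomology and equivariant formality}\label{sec:ungraded}

\begin{cor}\label{cor:tors}
A component of type $L$ has total Betti number
\[
2^{r-s+ns}\,e_1\cdots e_s/|W_L|.
\]
For $n\ge2$, the integral homology of $\Hom(\Z^n,G)$ has $p$-torsion if and only if $p$ divides $|W|$.
\end{cor}

\begin{proof}
As $q\to1$ in Theorem~\ref{thm:A}, only the term $w=1$ survives, and this gives the first claim. If $p\nmid|W|$, the theorem gives the same Betti numbers over $\F_p$ and $\Q$, so there is no $p$-torsion. If $p$ divides $|W|$, the identity component has $p$-torsion by \cite{GH}.
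\end{proof}

Amann and Kollross \cite{AK} ask whether the isotropy action on $G/(G^\sigma)^0$ is equivariantly formal for every abelian group $\sigma$ of automorphisms. They show that this holds for $|\sigma|\le7$. The six cases of Table~\ref{tab:e} are counterexamples.

\begin{cor}
Let $x$ be a commuting tuple of type $L$, and let $K=Z(x)^0$. The action of $K$ on $G/K$ is equivariantly formal over $\Q$ if and only if no simple factor of $(G,L')$ appears in Table~\ref{tab:e}. In particular, the question above has a negative answer for $G=E_6$ and a group $\sigma\cong(\Z/2)^3$.
\end{cor}

\begin{proof}
By Borel's criterion, the action is equivariantly formal exactly when $G/K$ and $(G/K)^S$ have the same total Betti number. Let $W_K$ be the Weyl group of $K$. By \eqref{GS} and the Leray--Hirsch theorem, the first number is $2^{r-s}e_1\cdots e_s/|W_K|$. The fixed set $N_G(S)/N_K(S)$ consists of $|W_L|/|W_K|$ copies of $L/S$, each of total Betti number $2^{r-s}$. So the condition is $e_1\cdots e_s=|W_L|$, which fails exactly in the cases of Table~\ref{tab:e}.

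The triple in $Spin(8)\subset E_6$ with $\Sigma=\F_2^3$ generates $(\Z/2)^3$ and has type $(E_6,D_4)$.
\end{proof}

\section{Examples of Poincar\'e series}\label{sec:ex}

Write $R_H$ for the series \eqref{RS} of the group $H$, and put $\Lambda_D=\prod_{d\in D}(1+q^{2d-1})$.

\begin{ex}[$G=G_2$]
The first term below was computed in \cite{RS}:
\[
P(\Hom(\Z^n,G_2);q)=R_{G_2}+\gb n3(1+q^3)(1+q^{11}).
\]
\end{ex}

\begin{ex}[$G=F_4$]
The series of $\Hom(\Z^n,F_4)$ is
\[
R_{F_4}+\gb n3\Lambda_{6,8,12}R_{SU(2)}+\bigl(2\gb n3_3+155\gb n5\bigr)\Lambda_{2,6,8,12}.
\]
\end{ex}

\begin{ex}[$G=E_6$]
For the simply connected group the series is
\[
R_{E_6}+\gb n3(1+q^6)\Lambda_{5,8,9,12}R_{SU(3)}+2\cdot3^{n-3}\gb n3_3\Lambda_{2,5,6,8,9,12}.
\]
The factor $1+q^6$ comes from the first row of Table~\ref{tab:e}.
\end{ex}

\begin{ex}[$G=E_8$]
The series of $\Hom(\Z^n,E_8)$ is $R_{E_8}+\Lambda_{14,20,24,30}\,\Pi_n$, where
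\begin{align*}
\Pi_n={}&\gb n3(1+q^{12}+q^{24})R_{F_4}+2\gb n3_3(1+q^{12})\Lambda_{8,18}R_{G_2}\\
&+868\gb n5(1+q^8)\Lambda_{12,18}R_{Sp(2)}\\
&+\bigl(2\cdot8^{n-3}\gb n3+357120\gb n6+1763776\gb n7\bigr)\Lambda_{8,12,18}R_{SU(2)}\\
&+C_n\Lambda_{2,8,12,18}.
\end{align*}
For $n=3$ there are $12$ components, in agreement with \cite{BFM,KS}. For $n=4$ there are $2160$, and for $n=5$ there are $675985$.
\end{ex}

\end{document}
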